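\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\setcounter{tocdepth}{1}

\title[A short reduction of the $C_1$-conjecture]{A short reduction of the $C_1$-conjecture to terminal Fano varieties in characteristic 0}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Pieropan which, over a field of characteristic 0, reduces the existence of rational points on proper rationally connected varieties to the case of terminal $\QQ$-factorial Fano varieties of Picard rank 1. We use neither the degeneration theorems of Hogadi and Xu nor subadjunction. The subvariety needed for the induction on dimension is simply a fiber of the last contraction in a suitable Minimal Model Program.
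\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A field has the property $C_1$ when each nonconstant form over it whose degree is smaller than its number of variables has a nontrivial zero. This is a condition on hypersurfaces with ample anticanonical class. The $C_1$-conjecture predicts that it forces rational points on a much larger class of varieties.

\begin{conjecture}[Lang]\label{conj:C1}
If $k$ is a $C_1$ field and $X$ is a smooth, proper and separably rationally connected $k$-variety, then $X(k)\neq\emptyset$.
\end{conjecture}

Among the known cases are finite fields \cite{Esn03} and fields of transcendence degree one over an algebraically closed field \cite{GHS03, dJS03}. In characteristic 0, Pieropan \cite{Pie22} showed that it is enough to treat certain Fano varieties. She deduced that, in any fixed dimension, the conjecture holds over the maximal unramified extension of $\QQ_p$ for all but finitely many $p$. The aim of this paper is to simplify the proof of her reduction.

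\subsection{The reduction to Fano varieties}
The statement does not involve the $C_1$ property.

\begin{theorem}[{\cite[Theorem 1.3 and Lemma 3.1]{Pie22}}]\label{thm:main}
Fix a field $k$ of characteristic 0 and an integer $n\geq1$. Each of the following conditions implies the other two.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:smooth} $X(k)\neq\emptyset$ for all smooth proper rationally connected $k$-varieties $X$ with $\dim X\leq n$.
\item\label{item:fano} $X(k)\neq\emptyset$ for all terminal $\QQ$-factorial Fano $k$-varieties $X$ with $\rk\pic(X)=1$ and $\dim X\leq n$.
\item\label{item:proper} $X(k)\neq\emptyset$ for all proper rationally connected $k$-varieties $X$ with $\dim X\leq n$.
\end{enumerate}
\end{theorem}

To prove \ref{item:fano} $\Rightarrow$ \ref{item:proper} by induction, one looks for a rationally connected subvariety of $X$ of smaller dimension that is defined over $k$. Our source of such subvarieties is a contraction $g\colon W\to T$, with $W$ birational to $X$, together with a prime divisor $E$ that is a union of fibers of $g$. If $(W,E)$ is plt and $-(K_W+E)$ is $g$-ample, then a general fiber of $E\to g(E)$ is a geometrically integral log Fano variety (Lemma \ref{lem:fiber}).

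The Minimal Model Program (MMP) supplies $g$ and $E$ in both cases of the induction. If $X$ is birational to a Mori fiber space over a base of positive dimension, we take the base as large as possible, blow up a $k$-point on a resolution of it, and run an MMP over the blow-up. Otherwise $X$ is birational to a Fano variety as in \ref{item:fano}. We then blow up a $k$-point of that variety and let an MMP undo the blow-up. In both cases $g$ is the last contraction.

Apart from resolution of singularities and basic properties of discrepancies, three results are quoted: the MMP of \cite{BCHM10}, adjunction for plt pairs, and the rational connectedness of log Fano varieties \cite{Zha06}. They are deep, but all three already enter the original proof, directly or through \cite{HX09}. No statement of \cite{Pie22} or \cite{HX09} is used.

\subsection{Earlier work}
The induction on dimension through a Mori fiber space is the strategy of \cite{Pie22}. There the subvarieties are provided by two theorems of Hogadi and Xu \cite[Theorems 1.2 and 1.3]{HX09}, which concern arbitrary fibers of rationally connected fibrations over klt varieties and of resolutions of klt singularities. In addition to the MMP, that work relies on Koll\'ar's perturbation and connectedness argument \cite{Kol07}, on an extension theorem for pluricanonical sections, on the rational connectedness criterion of \cite{HM07}, on \cite{GHS03}, and on Kawamata's canonical bundle formula. A second route is the one taken by Prokhorov and Shramov \cite[\S\S2--3]{PS16} for the analogous problem about fixed points of finite groups. They lift subvarieties along each step of the MMP by means of log canonical thresholds, minimal log canonical centers, tie-breaking, the connectedness theorem and Kawamata's subadjunction. Our argument invokes none of these additional tools.

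The constructions that we use have the following precedents. Obtaining a plt blow-up as the last step of an MMP is an idea of Shokurov and Prokhorov, see \cite[Proposition 2.9]{Pro00} and \cite[Theorem 1.5]{Kud01}, and compare \cite[Lemma 1]{Xu14}. Proposition \ref{prop:terminal} is a variant over $k$ that needs no auxiliary log canonical boundary. The MMP with a reduced special fiber as boundary, and the behavior of vertical divisors on the resulting Mori fiber space, appear in \cite[Lemmas 4.1 and 5.2]{HX09} and in \cite{dFKX17}. See \cite[Theorem 8.2]{Bur26} for a recent result in this direction. Our contribution is the observation that these two constructions suffice for Theorem \ref{thm:main}, once the base is chosen of maximal dimension and its $k$-point is replaced by a divisor isomorphic to a projective space. Then only general fibers over that divisor matter, and nothing has to be proven about special fibers or about the singularities of the base.

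The quoted results are stated in Section \ref{sec:notation}, and Theorem \ref{thm:main} is proven in Section \ref{sec:reduction}.

\section{Notation and standard results}\label{sec:notation}

Throughout, $k$ is a field of characteristic 0, and varieties are integral, separated and of finite type over $k$. Morphisms, prime divisors, irreducible components, $\QQ$-factoriality and Picard ranks are taken over $k$, not over its algebraic closure. Fano varieties and rationally connected varieties are geometrically integral by definition. A proper variety that is the target of a dominant rational map from a rationally connected variety is itself rationally connected \cite[\S IV.3]{Kol96}. Resolutions are taken to be projective, and they exist over $k$ by \cite{Hir64}.

A \emph{contraction} is a morphism $g\colon W\to T$ of normal projective varieties with $g_*\OO_W=\OO_T$. Equivalently, $g$ is surjective and $k(T)$ is algebraically closed in $k(W)$. Its fibers are geometrically connected. We call $g$ a \emph{Mori fiber space} if $W$ is $\QQ$-factorial, $\dim T<\dim W$, the relative Picard number $\rho(W/T)$ is $1$, and $-K_W$ is $g$-ample. We do not require $W$ to be terminal.

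For discrepancies and for terminal, klt and plt singularities see \cite{KM98}, and \cite{Kol13} for nonclosed fields. These three classes are preserved by extension of the base field. We use two facts about a projective birational morphism $\pi\colon W\to Y$ of normal varieties. An effective $\pi$-exceptional $\QQ$-Cartier divisor that is $\pi$-nef is zero, by the negativity lemma \cite[Lemma 3.39]{KM98}. If $Y$ is $\QQ$-factorial and $\pi$ contracts no divisor, then $\pi$ is an isomorphism \cite[Corollary 2.63]{KM98}.

\begin{theorem}[{Adjunction, \cite[Theorem 17.6]{Kol92}, \cite[Proposition 5.51]{KM98}}]\label{thm:adjunction}
Let $(W,E)$ be a plt pair, where $E$ is a prime divisor. Then $E$ is normal, and there is an effective $\QQ$-divisor $\Theta$ on $E$ such that $(E,\Theta)$ is klt and $K_E+\Theta\sim_\QQ(K_W+E)|_E$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Zha06}}]\label{thm:zhang}
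Let $Z$ be a geometrically integral projective variety and $\Theta$ an effective $\QQ$-divisor such that $(Z,\Theta)$ is klt and $-(K_Z+\Theta)$ is ample. Then $Z$ is rationally connected.
\end{theorem}

\begin{theorem}[{\cite[Corollaries 1.3.3 and 1.4.2]{BCHM10}}]\label{thm:mmp}
Let $h\colon V\to S$ be a contraction and $(V,\Delta)$ a $\QQ$-factorial klt pair with $\Delta\geq0$.
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{item:birational} If $h$ is birational, some $(K_V+\Delta)$-MMP over $S$ ends with a pair $(W,\Delta_W)$ such that $K_W+\Delta_W$ is nef over $S$.
\item\label{item:fibration} If $K_V+\Delta$ is not pseudoeffective on the generic fiber of $h$, some $(K_V+\Delta)$-MMP over $S$ ends with a pair $(W,\Delta_W)$ and a contraction $g\colon W\to T$ over $S$ such that $\dim T<\dim W$, $\rho(W/T)=1$, and $-(K_W+\Delta_W)$ is $g$-ample.
\end{enumerate}
\end{theorem}

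Here an MMP is a finite sequence of divisorial contractions and flips, and $\Delta_W$ is the push-forward of $\Delta$. For the validity of Theorem \ref{thm:mmp} over every field of characteristic 0 see \cite{Pro21} or \cite[Theorem A]{LM22}.

Let $W$ be a normal projective $\QQ$-factorial variety and $F$ a reduced divisor on it. The \emph{snc locus} of $(W,F)$ is the largest open set on which $W$ is smooth and the components of $F$ are smooth and meet transversally. Since components are taken over $k$, two conjugate geometric components cannot meet there. We call $(W,F)$ a \emph{dlt pair} if the center of every divisor of discrepancy $\leq-1$ meets the snc locus. So projectivity, $\QQ$-factoriality and a reduced boundary are part of our definition. We recall why the usual properties hold with this convention.

\begin{lemma}\label{lem:dlt}
Let $(W,F)$ be a dlt pair. Then $(W,E)$ is plt for each component $E$ of $F$, and $(W,\Delta)$ is klt for each $\QQ$-divisor $0\leq\Delta\leq F$ with coefficients $<1$. Every step of a $(K_W+F)$-MMP produces a dlt pair.
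\end{lemma}

\begin{proof}
Lowering the boundary does not decrease discrepancies. Hence the first two assertions need to be checked only on the snc locus, where they hold by \cite[Corollary 2.31]{KM98}. By the same result all discrepancies of $(W,F)$ are $\geq-1$.

A step of the MMP preserves projectivity and $\QQ$-factoriality. It strictly increases the discrepancy of a divisor unless it is an isomorphism at the generic point of its center \cite[Lemma 3.38]{KM98}. Thus, if a divisor has discrepancy $\leq-1$ after the step, then it had discrepancy $-1$ before, and the step is an isomorphism at the generic point of its center. This point therefore stays in the snc locus.
\end{proof}

\begin{remark}\label{rem:mmp}
Theorem \ref{thm:mmp} also applies to a dlt pair $(V,F)$, provided that $F$ is the support of an effective $\QQ$-divisor $G$ that is $\QQ$-linearly equivalent over $S$ either to $0$ or to $K_V+F$. Indeed, for small rational $\varepsilon>0$ the pair $(V,F-\varepsilon G)$ is klt by Lemma \ref{lem:dlt}, and $K_V+F-\varepsilon G$ is $\QQ$-linearly equivalent over $S$ to a positive multiple of $K_V+F$. So the two pairs have the same MMPs over $S$.

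In particular, $F$ may be the reduced preimage of an effective Cartier divisor on $S$. In that case $F_W$ is the reduced preimage in $W$ of the same divisor, because this preimage has pure codimension one and an MMP extracts no divisors.
\end{remark}

\section{Reduction of the $C_1$-conjecture}\label{sec:reduction}

This section contains the proof of Theorem \ref{thm:main}. We begin with the criterion that produces rationally connected subvarieties, and then we verify its hypotheses in the two situations that occur.

\begin{lemma}\label{lem:fiber}
Let $(W,F)$ be a dlt pair, $E$ a component of $F$, and $g\colon W\to T$ a contraction. Assume that $-(K_W+E)$ is $g$-ample, that $E=g^{-1}(g(E))$ as sets, and that the $k$-points are dense in $g(E)$. Then every proper variety $X$ birational to $W$ contains a closed rationally connected subvariety of dimension $<\dim X$.
\end{lemma}

\begin{proof}
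As $W$ is normal and $X$ is proper, the map $W\dashrightarrow X$ is defined on an open set $U$ that meets $E$. By Lemma \ref{lem:dlt} the pair $(W,E)$ is plt, so Theorem \ref{thm:adjunction} gives a klt pair $(E,\Theta)$.

Let $Z$ be the fiber of $E\to g(E)$ over a general $k$-point $t$ of $g(E)$. Then $Z$ is normal and meets $U$. The pair $(Z,\Theta|_Z)$ is klt, by generic smoothness on a log resolution of $(E,\Theta)$, and
\[
-(K_Z+\Theta|_Z)\sim_\QQ-(K_W+E)|_Z
\]
is ample. Moreover, $Z$ has the same support as $g^{-1}(t)$, so it is geometrically connected. Being normal over a perfect field, it is geometrically integral. Hence $Z$ is rationally connected by Theorem \ref{thm:zhang}. The closure of the image of $Z\cap U$ in $X$ is the required subvariety.
\end{proof}

\begin{prop}\label{prop:terminal}
Let $Y$ be a projective terminal $\QQ$-factorial variety of dimension $\geq2$ with a $k$-point $y$. Then every proper variety $X$ birational to $Y$ contains a closed rationally connected subvariety of dimension $<\dim X$.
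\end{prop}

\begin{proof}
Let $B$ be the normalized blow-up of $Y$ at $y$, and let $V\to B$ be a resolution on which the reduced preimage $F$ of $y$ is an snc divisor. By Theorem \ref{thm:mmp}\ref{item:birational} and Remark \ref{rem:mmp}, a $(K_V+F)$-MMP over $B$ ends with a dlt pair $(V_1,F_1)$ such that $K_{V_1}+F_1$ is nef over $B$. Here $F_1\neq0$ is the reduced preimage of $y$ under $\pi\colon V_1\to Y$. Write
\[
K_{V_1}+F_1=\pi^*K_Y+D.
\]
Since $Y$ is terminal and $F_1$ is $\pi$-exceptional, $D$ is effective and its components are exactly the $\pi$-exceptional divisors. Over $Y\smallsetminus\{y\}$ the map $B\to Y$ is an isomorphism, so there $D$ is $\pi$-nef and vanishes by the negativity lemma. Thus the support of $D$ is $F_1$.

We can therefore apply Remark \ref{rem:mmp} with $G=D$, and run a $(K_{V_1}+F_1)$-MMP over $Y$. On its final model $V_2$ the push-forward of $D$ is nef over $Y$, hence zero by the negativity lemma. So $V_2\to Y$ contracts no divisor, and it is an isomorphism because $Y$ is $\QQ$-factorial.

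This MMP has at least one step, since $F_1\neq0$. The last step is not a flip, because a flip leaves curves that are contracted over $Y$. Hence it is a divisorial contraction $g\colon W\to Y$ from a dlt pair $(W,F_W)$, and its exceptional locus is a prime divisor $E$. At every stage of this MMP the boundary lies over $y$ and is the sum of all the divisors that are exceptional over $Y$. Therefore $F_W=E$, the divisor $-(K_W+E)$ is $g$-ample, and $E=g^{-1}(y)$ as sets. We conclude by Lemma \ref{lem:fiber}.
\end{proof}

\begin{prop}\label{prop:fibration}
Let $X$ be a proper variety. Let $f\colon X'\to Y$ be a Mori fiber space with $X'$ birational to $X$, and suppose that $m=\dim Y$ is maximal among all such Mori fiber spaces. If $m>0$ and a resolution of $Y$ has a $k$-point, then $X$ contains a closed rationally connected subvariety of dimension $<\dim X$.
\end{prop}

\begin{proof}
Blowing up the $k$-point gives a resolution $S\to Y$ with a divisor $P\subseteq S$ isomorphic to $\PP^{m-1}_k$. (For $m=1$ it is the point itself.) Choose a resolution $V\to X'$ such that $f$ induces a morphism $h\colon V\to S$ and the reduced preimage $F$ of $P$ is an snc divisor. Then $h$ is a contraction. The restriction of $K_V+F$ to the generic fiber of $h$ is not pseudoeffective, because it pushes forward to the antiample canonical divisor of the generic fiber of $f$. Theorem \ref{thm:mmp}\ref{item:fibration} and Remark \ref{rem:mmp} give a dlt pair $(W,F_W)$ and morphisms
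\[
W\stackrel{g}{\longrightarrow}T\longrightarrow S,
\]
where $W$ is birational to $X$, $g$ is a contraction with $\dim T<\dim W$ and $\rho(W/T)=1$, the divisor $-(K_W+F_W)$ is $g$-ample, and $F_W$ is the reduced preimage of $P$.

A curve in a general fiber of $g$ does not meet $F_W$. As $\rho(W/T)=1$, each component of $F_W$ is numerically trivial over $T$. So $-K_W$ is $g$-ample and $g$ is a Mori fiber space. The maximality of $m$ gives $\dim T=\dim S$. Since $k(S)$ is algebraically closed in $k(W)$, the morphism $T\to S$ is birational, and hence an isomorphism over the generic point of $P$.

Let $E$ be a component of $F_W$ that dominates $P$. Then $g(E)$ is birational to $\PP^{m-1}_k$, so its $k$-points are dense. As $E$ is numerically trivial over $T$, the divisor $-(K_W+E)$ is $g$-ample. Finally, suppose that a closed fiber of $g$ meets $E$ and is not contained in $E$. Being connected, it contains an irreducible curve $C\not\subseteq E$ that meets $E$. Then $E\cdot C>0$, which contradicts numerical triviality. Thus $E=g^{-1}(g(E))$, and Lemma \ref{lem:fiber} applies.
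\end{proof}

It remains to carry out the induction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly \ref{item:proper} implies \ref{item:smooth}. A resolution of a terminal Fano variety is rationally connected by Theorem \ref{thm:zhang}, so \ref{item:smooth} implies \ref{item:fano}.

Assume \ref{item:fano}, and let $X$ be a proper rationally connected variety with $\dim X\leq n$. We show that $X(k)\neq\emptyset$ by induction on $\dim X$, the case of dimension $0$ being trivial. For $\dim X\geq1$ it is enough to find a closed rationally connected subvariety of $X$ of smaller dimension.

Suppose first that $X$ is birational to the total space of a Mori fiber space with base of positive dimension, and choose one whose base $Y$ has maximal dimension. A resolution of $Y$ is rationally connected of dimension $<\dim X$, so it has a $k$-point by induction. Proposition \ref{prop:fibration} then provides the subvariety.

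Suppose now that there is no such Mori fiber space. Let $V$ be a smooth projective variety birational to $X$. Over the algebraic closure of $k$ it contains a free rational curve \cite[\S IV.3]{Kol96}, so $K_V$ is not pseudoeffective. Theorem \ref{thm:mmp}\ref{item:fibration}, with $\Delta=0$ and $S=\spec k$, gives a Mori fiber space $X'\to T$ with $X'$ birational to $X$, and $X'$ is terminal by \cite[Corollary 3.43]{KM98}. By assumption $T=\spec k$. So $X'$ is a terminal $\QQ$-factorial Fano variety of Picard number $1$. Numerically trivial line bundles on $X'$ are trivial by the contraction theorem \cite[Theorem 3.7(4)]{KM98}, hence $\rk\pic(X')=1$. Thus $X'(k)\neq\emptyset$ by \ref{item:fano}. If $\dim X=1$, then $X'\dashrightarrow X$ is a morphism and $X(k)\neq\emptyset$. If $\dim X\geq2$, Proposition \ref{prop:terminal} provides the subvariety.
\end{proof}

\end{document}
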